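\documentclass[10pt]{amsproc}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\newcommand{\Mod}[1]{{#1}\text{-}\mathrm{Mod}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\SG}{\mathbf S}
\newcommand{\AG}{\mathbf A}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\sch}{\mathrm S}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\title[Young Subgroups and Koszul Duality]{Invariants of Young Subgroups\\and Koszul Duality for Schur Algebras}
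\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Over a field $F$ of characteristic other than $2$, the sign-twisted intertwiners of $(F^n)^{\otimes d}$ form a bimodule $\sch^-_F(n,d)$ for the Schur algebra $\sch_F(n,d)$.
  Geetha, Prasad, and Srivastava proved that the derived tensor product with this bimodule is an equivalence exactly when $n\geq d$.
  We give a short, self-contained proof of their theorem.
  It rests on one calculation, that of the invariants of a Young subgroup in the exterior algebra of $F^d$, and one induction.
  Neither strict polynomial functors nor highest weight theory are used.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The Schur algebra and the sign character}
Schur studied the polynomial representations of $\GL_n$ through the operators on tensor space that commute with the symmetric group $\SG_d$.
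These operators make up the Schur algebra (see Green \cite{Green}):
\begin{displaymath}
  \sch_F(n,d)=\End_{\SG_d}((F^n)^{\otimes d}).
\end{displaymath}
Geetha, Prasad, and Srivastava \cite{GPS} studied the operators that commute only with the alternating group $\AG_d$.
Away from characteristic $2$, these form a $\ZZ/2\ZZ$-graded algebra with even part $\sch_F(n,d)$ and odd part
\begin{displaymath}
  \sch^-_F(n,d)=\Hom_{\SG_d}((F^n)^{\otimes d},(F^n)^{\otimes d}\otimes\sgn).
\end{displaymath}
They call the tensor product with the odd part \emph{Koszul duality}.
Their main result on this functor \cite[Theorem~4.9]{GPS} concerns the unbounded derived category $\mathcal D(\Mod\sch)$ of left $\sch$-modules.
\begin{theorem}
  \label{theorem:main}
  Let $F$ be a field whose characteristic is not $2$, and let $n,d\geq 1$.
  Write $\sch=\sch_F(n,d)$ and $\sch^-=\sch^-_F(n,d)$.
  Then
  \begin{displaymath}
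    (\sch^-\Lotimes_\sch -):\mathcal D(\Mod\sch)\to\mathcal D(\Mod\sch)
  \end{displaymath}
  is an equivalence if and only if $n\geq d$.
\end{theorem}

\subsection{Earlier proofs}
The substance of Theorem~\ref{theorem:main} is the equivalence for $n\geq d$, which has been reached in several ways.

Ringel \cite{Ringel} attached a tilting module to each quasi-hereditary algebra.
Donkin \cite{Donkin} found these modules for Schur algebras, and showed that $\sch_F(n,d)$ is its own Ringel dual for $n\geq d$.
This route passes through the highest weight structure of the Schur algebra and the theory of good filtrations.

Cha\l{}upnik \cite{Chalupnik} and Touz\'e \cite{Touze} obtained the equivalence for the strict polynomial functors of Friedlander and Suslin \cite{FS}.
Touz\'e's treatment uses an internal Hom functor, its compatibility with tensor products, the vanishing of higher extensions between exterior powers, and the finiteness of the global dimension.
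Krause \cite{Krause} treated unbounded derived categories over any commutative ring.
He constructs an internal tensor product, compares it with the external one, and uses resolutions from classical Koszul duality to identify the derived tensor square of $\wedge^d$ with $\mathrm{Sym}^d$.
The proof in \cite{GPS} identifies $(\sch^-\otimes_\sch-)$ with Krause's functor, and then quotes the theorems of Krause and of Friedlander and Suslin.

\subsection{A proof inside the symmetric group}
We work with representations of $\SG_d$ throughout.
Tensor space $E=(F^n)^{\otimes d}$ is joined to its sign twist by the representations
\begin{displaymath}
  N_k=E\otimes\wedge^kF^d,\qquad k=0,1,\dotsc,d.
\end{displaymath}
For $n\geq d$, we write down a complex that expresses each $N_k$ in terms of its predecessors, and which is exact after applying either $\Hom_{\SG_d}(E,-)$ or $\Hom_{\SG_d}(-,E\otimes\sgn)$ (Theorem~\ref{theorem:complex}).
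Both exactness statements come from a single fact: multiplication by a non-zero vector in an exterior algebra is exact.
Three properties that are evident for $N_0$ then pass to $N_d$, where they become the three conditions for a tilting bimodule (Theorem~\ref{theorem:induction}).
No property of the module category of the Schur algebra is needed in advance, and beyond linear algebra we assume only the basic formalism of derived categories.

Several of the ingredients are old.
Lemma~\ref{lemma:koszul} is a weight-space form of the exactness of the classical Koszul complex of divided and exterior powers.
Computing extensions inductively along Koszul complexes is a standard technique for polynomial representations; see Akin \cite{Akin}, and also \cite{FS,Chalupnik}.
Exterior algebras of permutation modules are used to build resolutions by Balmer and Gallauer \cite{BG}.
The tilting criterion is due to Happel \cite{Happel}, Rickard \cite{Rickard}, and Keller \cite{Keller}, and the idempotent that settles the case $n<d$ is taken from \cite{GPS}.
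What we add is the observation that the complexes of Theorem~\ref{theorem:complex} verify the whole criterion at once.

\section{Koszul complexes for the symmetric group}
Fix $F$, $n$, and $d$ as in Theorem~\ref{theorem:main}, and put $G=\SG_d$ and $[d]=\{1,\dotsc,d\}$.
Let $E=(F^n)^{\otimes d}$ and $E^-=E\otimes\sgn$.
The group $G$ permutes the standard basis $\{e_{\underline i}\}$ of $E$, which is indexed by the set $I(n,d)$ of words of length $d$ in $n$ letters.
For a representation $N$ of $G$, let $\add N$ be the class of direct summands of finite direct sums of copies of $N$.

\subsection{Young subgroups}
A \emph{Young subgroup} of $G$ consists of all the permutations that preserve each block of a given set partition of $[d]$.
The stabilizer of a word in $I(n,d)$ is a Young subgroup, and so is the stabilizer of a subset of $[d]$.
An intersection of Young subgroups is again one.
\begin{lemma}
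  \label{lemma:young}
  Suppose that $n\geq d$.
  If every point of a finite $G$-set $X$ has a Young subgroup as its stabilizer, then the permutation representation $F[X]$ lies in $\add E$.
\end{lemma}
\begin{proof}
  A set partition of $[d]$ has at most $n$ blocks.
  Assigning a different letter to each block shows that every Young subgroup is the stabilizer of a word.
  So every orbit in $X$ is isomorphic to an orbit in $I(n,d)$, and the latter spans a direct summand of $E$.
\end{proof}
Suppose that $W=\bigoplus_{x\in X}W_x$ is a representation of $G$, where $X$ is a finite $G$-set and $gW_x=W_{gx}$.
An invariant vector, or an intertwiner, is determined by one component from each orbit:
\begin{equation}
  \label{eq:orbits}
  W^G\cong\bigoplus_{x}W_x^{G_x},\qquad
  \Hom_G(W,\sgn)\cong\bigoplus_{x}\Hom_{G_x}(W_x,\sgn).
\end{equation}
Here $x$ runs over orbit representatives, and $G_x$ is its stabilizer.
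If $W$ is a complex of representations and the $W_x$ are subcomplexes, these are isomorphisms of complexes.

\subsection{Invariants in the exterior algebra}
Let $G$ permute the coordinate vectors $v_1,\dotsc,v_d$ of $F^d$.
For $B\subset[d]$, let $F^B$ be the span of $\{v_b\mid b\in B\}$.
\begin{definition}
  [Koszul complex of a subset]
  For a subset $B\subset[d]$ of size $k\geq 1$, let $K_B$ be the complex
  \begin{displaymath}
    0\to\wedge^0F^B\to\wedge^1F^B\to\dotsb\to\wedge^kF^B\to0
  \end{displaymath}
  with differential $\omega\mapsto u_B\wedge\omega$, where $u_B=\sum_{b\in B}v_b$.
\end{definition}
Since $gu_B=u_{gB}$, each $g\in G$ gives an isomorphism of complexes $K_B\to K_{gB}$.
\begin{lemma}
  \label{lemma:koszul}
  If a Young subgroup $Y$ preserves the non-empty subset $B\subset[d]$, then the complexes $K_B^Y$ and $\Hom_Y(K_B,\sgn)$ are exact.
\end{lemma}
\begin{proof}
  Each block of $Y$ lies in $B$ or in its complement.
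  Let $B_1,\dotsc,B_r$ be the blocks that lie in $B$, and write $u_j=u_{B_j}$.
  A monomial with two factors from the same block is negated by their transposition.
  As $2\neq0$ in $F$, it has coefficient zero in every invariant.
  The remaining monomials, with their factors listed in the order of the blocks, are permuted by $Y$ without signs.
  Their orbit sums are the products $u_{j_1}\wedge\dotsb\wedge u_{j_m}$ with $j_1<\dotsb<j_m$.
  Hence $K_B^Y$ is the exterior algebra on $u_1,\dotsc,u_r$.
  Its differential is multiplication by $u_B=u_1+\dotsb+u_r$.
  This is exact, as one sees in the basis $u_B,u_2,\dotsc,u_r$.

  Now consider $\Hom_Y(K_B,\sgn)$.
  If $Y$ contains a transposition of two points outside $B$, then this transposition acts by $1$ on $K_B$ and by $-1$ on $\sgn$, so the complex is zero.
  Otherwise $Y$ fixes every point outside $B$, and acts by $\sgn$ on $\wedge^kF^B$, where $k=|B|$.
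  The map $\alpha\mapsto(\omega\mapsto\alpha\wedge\omega)$ then gives isomorphisms
  \begin{displaymath}
    (\wedge^{k-i}F^B)^Y\cong\Hom_Y(\wedge^iF^B,\sgn),\qquad 0\leq i\leq k.
  \end{displaymath}
  Under them, precomposition with the differential of $K_B$ becomes $\alpha\mapsto\alpha\wedge u_B=\pm u_B\wedge\alpha$.
  So exactness follows from that of $K_B^Y$.
\end{proof}

\subsection{From tensor space to its sign twist}
Put $N_k=E\otimes\wedge^kF^d$ for $0\leq k\leq d$.
Thus $N_0=E$ and $N_d=E^-$.
For $1\leq k\leq d$, form the external direct sum
\begin{displaymath}
  C_k=\bigoplus_{B\subset[d],\ |B|=k}E\otimes K_B.
\end{displaymath}
Let $g\in G$ act diagonally, taking $E\otimes K_B$ to $E\otimes K_{gB}$.
Then $C_k$ is a complex $0\to C_k^0\to\dotsb\to C_k^k\to0$ of representations of $G$.
\begin{theorem}
  \label{theorem:complex}
  Suppose that $n\geq d$ and $1\leq k\leq d$.
  \begin{enumerate}
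  \item\label{item:terms} $C_k^k\cong N_k$, and $C_k^i\in\add N_i$ for $0\leq i<k$.
  \item\label{item:exact} The complexes $\Hom_G(E,C_k)$ and $\Hom_G(C_k,E^-)$ are exact.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The first assertion of \eqref{item:terms} holds because $\wedge^kF^d=\bigoplus_{|B|=k}\wedge^kF^B$.
  For the second, let $X$ be the $G$-set of pairs $(\underline j,B)$ with $\underline j\in I(n,d)$ and $|B|=k$.
  Then $C_k^i$ is the subrepresentation of $F[X]\otimes\wedge^iF^d$ spanned by the vectors $(\underline j,B)\otimes\omega$, where $\omega$ is a monomial all of whose factors are indexed by elements of $B$.
  The vectors of this form in which $\omega$ is any other monomial span a $G$-stable complement.
  By Lemma~\ref{lemma:young}, $F[X]\in\add E$, and so $C_k^i\in\add N_i$.

  For \eqref{item:exact}, use the standard basis to identify $E$ with its dual.
  The two complexes become $(E\otimes C_k)^G$ and $\Hom_G(E\otimes C_k,\sgn)$.
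  We have
  \begin{displaymath}
    E\otimes C_k=\bigoplus_{(\underline i,\underline j,B)}e_{\underline i}\otimes e_{\underline j}\otimes K_B,
  \end{displaymath}
  and the stabilizer of a triple $(\underline i,\underline j,B)$ is a Young subgroup that preserves $B$.
  By \eqref{eq:orbits}, both complexes are direct sums of the exact complexes of Lemma~\ref{lemma:koszul}.
\end{proof}
\begin{example}
  Take $n=d=3$.
  The complex $C_3$ is
  \begin{displaymath}
    0\to E\to E\otimes F^3\to E\otimes\wedge^2F^3\to E^-\to0.
  \end{displaymath}
  Applying $\Hom_G(E,-)$ gives an exact sequence that begins with $\sch_F(3,3)$ and ends with $\sch^-_F(3,3)$.
  Its terms have dimensions $165$, $405$, $324$, and $84$.
  In characteristic $3$ the functor $\Hom_G(E,-)$ is not exact, so the exactness of $C_3$ alone would not give this conclusion.
\end{example}

\section{Derived Koszul duality}
\subsection{The tilting criterion}
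For a module $M$ over a ring $A$, let $\thick(M)$ be the smallest full triangulated subcategory of the derived category that contains $M$ and is closed under direct summands.
If all terms but one of a bounded exact sequence of modules lie in $\thick(M)$, then so does the remaining term.
We write ${}_AM$ or $M_A$ to indicate the side on which $A$ acts.
The following criterion is standard, and we include its proof for completeness.
\begin{theorem}
  [Happel \cite{Happel}, Rickard \cite{Rickard}, Keller \cite{Keller}]
  \label{theorem:criterion}
  Let $M$ be an $(A,A)$-bimodule such that
  \begin{enumerate}
  \item\label{item:perfect} ${}_AM\in\thick({}_AA)$,
  \item\label{item:orthogonal} right multiplication is a bijection $A\to\End_A({}_AM)$, and for all $q>0$, $\Ext^q_A({}_AM,{}_AM)=0$,
  \item\label{item:generates} ${}_AA\in\thick({}_AM)$.
  \end{enumerate}
  Then $(M\Lotimes_A-)$ is an equivalence of $\mathcal D(\Mod A)$ with itself.
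\end{theorem}
\begin{proof}
  The functor $L=(M\Lotimes_A-)$ has right adjoint $R=\RHom_A(M,-)$.
  It preserves direct sums, and by \eqref{item:perfect} so does $R$.
  Thus the objects $X$ for which the unit $X\to RLX$ is invertible form a triangulated subcategory closed under direct sums.
  This subcategory contains $A$ by \eqref{item:orthogonal}, so it is all of $\mathcal D(\Mod A)$.
  It follows that $R$ takes each counit $LRX\to X$ to an isomorphism.
  The cone $Z$ of the counit therefore satisfies $\RHom_A(M,Z)=0$.
  By \eqref{item:generates}, $Z\cong\RHom_A(A,Z)=0$, and the counit is invertible as well.
\end{proof}

\subsection{The induction}
Write $\sch=\End_G(E)=\End_G(E^-)$ and $\sch^-=\Hom_G(E,E^-)$.
For a representation $N$ of $G$, composition makes
\begin{displaymath}
  H(N)=\Hom_G(E,N)\quad\text{and}\quad U(N)=\Hom_G(N,E^-)
\end{displaymath}
into a right and a left $\sch$-module, respectively.
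At the two ends of the sequence $N_0,\dotsc,N_d$, these modules are
\begin{displaymath}
  H(N_0)=\sch_\sch,\qquad H(N_d)=\sch^-_\sch,\qquad U(N_0)={}_\sch\sch^-,\qquad U(N_d)={}_\sch\sch.
\end{displaymath}
Composition also gives a natural map
\begin{displaymath}
  \psi_N:U(N)\to\Hom_\sch(H(N),\sch^-_\sch),\qquad\psi_N(f)(h)=f\circ h.
\end{displaymath}
\begin{theorem}
  \label{theorem:induction}
  Suppose that $n\geq d$.
  For $0\leq k\leq d$, the representation $N=N_k$ has the following properties:
  \begin{enumerate}
  \item\label{item:a} $H(N)\in\thick(\sch_\sch)$.
  \item\label{item:b} $\psi_N$ is bijective, and $\Ext^q_\sch(H(N),\sch^-_\sch)=0$ for all $q>0$.
  \item\label{item:c} $U(N)\in\thick({}_\sch\sch^-)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  We use induction on $k$.
  For $k=0$ the three properties are immediate, since $H(N_0)=\sch$, $U(N_0)=\sch^-$, and $\psi_{N_0}$ is inverse to evaluation at $1\in\sch$.

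  Let $k\geq1$.
  Each property is preserved by finite direct sums and direct summands.
  By Theorem~\ref{theorem:complex}\eqref{item:terms} and the induction hypothesis, all three hold for $C_k^0,\dotsc,C_k^{k-1}$, and we have to prove them for $C_k^k\cong N_k$.
  The complexes $H(C_k)$ and $U(C_k)$ are exact by Theorem~\ref{theorem:complex}\eqref{item:exact}.
  This gives \eqref{item:a} and \eqref{item:c}.

  For \eqref{item:b}, choose an injective resolution $\sch^-_\sch\to J^0\to J^1\to\dotsb$.
  Property \eqref{item:b} for $N$ says precisely that the complex
  \begin{displaymath}
    \Phi(N):\quad 0\to U(N)\to\Hom_\sch(H(N),J^0)\to\Hom_\sch(H(N),J^1)\to\dotsb,
  \end{displaymath}
  whose first map is induced by $\psi_N$, is exact.
  Since $U(C_k)$ and $H(C_k)$ are exact and each $J^q$ is injective,
  \begin{displaymath}
    0\to\Phi(C_k^k)\to\Phi(C_k^{k-1})\to\dotsb\to\Phi(C_k^0)\to0
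  \end{displaymath}
  is an exact sequence of complexes.
  The complexes $\Phi(C_k^i)$ with $i<k$ are exact.
  Breaking the sequence into short exact sequences, starting from the right, shows that $\Phi(C_k^k)$ is exact too.
\end{proof}

\subsection{Dependence on $n$ and $d$}
Regard $\sch$ and $\sch^-$ as spaces of matrices with respect to the standard basis of $E$.
Since $G$ acts by permutation matrices, transposition preserves both spaces.
It is an anti-automorphism of $\sch$, and so identifies right $\sch$-modules with left $\sch$-modules.
This identification takes $\sch_\sch$ to ${}_\sch\sch$ and $\sch^-_\sch$ to ${}_\sch\sch^-$.
It takes left multiplication by $s\in\sch$ to right multiplication by the transpose of $s$.
\begin{proof}
  [Proof of Theorem~\ref{theorem:main}]
  Suppose that $n\geq d$, and take $k=d$ in Theorem~\ref{theorem:induction}.
  The map $\psi_{N_d}:\sch\to\End_\sch(\sch^-_\sch)$ is given by left multiplication.
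  So properties \eqref{item:a} and \eqref{item:b} become, after transposition, the first two conditions of Theorem~\ref{theorem:criterion} for $A=\sch$ and $M=\sch^-$.
  Property \eqref{item:c} is the third condition as it stands.
  Hence $(\sch^-\Lotimes_\sch-)$ is an equivalence.

  Suppose that $n<d$.
  Every word in $I(n,d)$ now has a repeated letter, and so is fixed by a transposition.
  Therefore $E^-$ has no non-zero $G$-invariant vector.
  Let $\xi\in\sch$ be the idempotent that fixes the invariant vector $e_{(1,\dotsc,1)}$ and kills the other standard basis vectors.
  For $\zeta\in\sch^-$, the vector $\zeta(e_{(1,\dotsc,1)})\in E^-$ is invariant, so $\zeta\xi=0$.
  Thus the non-zero projective module $\sch\xi$ satisfies
  \begin{displaymath}
    \sch^-\Lotimes_\sch\sch\xi=\sch^-\xi=0,
  \end{displaymath}
  and the functor is not an equivalence.
\end{proof}
The same argument recovers Theorems~4.7 and~4.2 of \cite{GPS}.
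\begin{corollary}
  The map $\sch\to\End_\sch(\sch^-_\sch)$ given by left multiplication is bijective if and only if $n\geq d$.
  If $n\geq d$ and $d!\neq0$ in $F$, then $(\sch^-\otimes_\sch-)$ is an equivalence of $\Mod\sch$ with itself.
\end{corollary}
\begin{proof}
  For $n\geq d$, bijectivity is part of Theorem~\ref{theorem:induction}.
  For $n<d$, transposing $\sch^-\xi=0$ gives $\xi\sch^-=0$, so the map is not injective.
  If $d!\neq0$ in $F$, then $\sch$ is semisimple by Maschke's theorem.
  The derived equivalence and its right adjoint then take modules to modules, and so restrict to equivalences of $\Mod\sch$.
\end{proof}

\section{Concluding remarks}
\subsection{Other rings of coefficients}
The hypothesis on $F$ entered the proof of Theorem~\ref{theorem:main} only through the implication $2x=0\Rightarrow x=0$.
The proof is therefore valid over every non-zero commutative ring in which $2$ is not a zero divisor, and in particular over $\ZZ$.

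The equivalence extends from $\ZZ$ to any commutative ring $R$, provided that the bimodule is taken to be $R\otimes\sch^-_\ZZ(n,d)$.
Indeed, the integral complexes $H(C_k)$ and $U(C_k)$ are bounded exact complexes of free abelian groups, so they stay exact on tensoring with $R$.
The proof of Theorem~\ref{theorem:induction} then applies with $R\otimes H$ and $R\otimes U$ in place of $H$ and $U$.
For $n\geq d$, this gives a derived auto-equivalence of $\sch_R(n,d)=R\otimes\sch_\ZZ(n,d)$ in the generality of \cite{Krause}, characteristic $2$ included.

\subsection{The intermediate bimodules and bipartite graphs}
In \cite{GPS}, bases of $\sch$ and $\sch^-$ are indexed by bipartite multigraphs and bipartite simple graphs, respectively, with $n+n$ vertices and $d$ edges.
The spaces $H(N_k)$ lie between these two descriptions.
By \eqref{eq:orbits}, a basis of $H(N_k)$ is indexed by the orbits of those triples $(\underline i,\underline j,B)$, with $|B|=k$, whose stabilizer acts trivially on $B$.
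Draw an edge from $i_s$ to $j_s$ for each $s\in[d]$, and mark it if $s\in B$.
These orbits become the bipartite multigraphs with $d$ edges, of which $k$ are marked, and in which no two marked edges are parallel.
The induction of Theorem~\ref{theorem:induction} thus passes from multigraphs to simple graphs by marking one edge at a time.

\begin{thebibliography}{99}

\bibitem{Akin}
K.~Akin, \emph{Extensions of symmetric tensors by alternating tensors}, J. Algebra \textbf{121} (1989), 358--363.

\bibitem{BG}
P.~Balmer and M.~Gallauer, \emph{Finite permutation resolutions}, arXiv:2009.14091.

\bibitem{Chalupnik}
M.~Cha\l{}upnik, \emph{Koszul duality and extensions of exponential functors}, Adv. Math. \textbf{218} (2008), 969--982.

\bibitem{Donkin}
S.~Donkin, \emph{On tilting modules for algebraic groups}, Math. Z. \textbf{212} (1993), 39--60.

\bibitem{FS}
E.~M. Friedlander and A.~Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. \textbf{127} (1997), 209--270.

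\bibitem{GPS}
T.~Geetha, A.~Prasad, and S.~Srivastava, \emph{Schur algebras for the alternating group and Koszul duality}, Pacific J. Math. \textbf{306} (2020), 153--184.
Theorem numbers refer to arXiv:1902.02465.

\bibitem{Green}
J.~A. Green, \emph{Polynomial representations of $\GL_n$}, Lecture Notes in Math., vol.~830, Springer, 1980.

\bibitem{Happel}
D.~Happel, \emph{On the derived category of a finite-dimensional algebra}, Comment. Math. Helv. \textbf{62} (1987), 339--389.

\bibitem{Keller}
B.~Keller, \emph{On the construction of triangle equivalences}, in: Derived equivalences for group rings, Lecture Notes in Math., vol.~1685, Springer, 1998, 155--176.

\bibitem{Krause}
H.~Krause, \emph{Koszul, Ringel and Serre duality for strict polynomial functors}, Compos. Math. \textbf{149} (2013), 996--1018.

\bibitem{Rickard}
J.~Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. (2) \textbf{39} (1989), 436--456.

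\bibitem{Ringel}
C.~M. Ringel, \emph{The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences}, Math. Z. \textbf{208} (1991), 209--223.

\bibitem{Touze}
A.~Touz\'e, \emph{Ringel duality and derivatives of non-additive functors}, J. Pure Appl. Algebra \textbf{217} (2013), 1642--1673.

\end{thebibliography}
\end{document}
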